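# Reachability in Bidirected Petri Nets with Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Petri net with ordered data, each token carries a rational number, and transitions may compare these numbers. A net is *bidirected* if every transition can also be fired backwards. Ghosh and Lasota proved that reachability, which is undecidable for general nets with ordered data, is decidable for bidirected ones, even if the data are nested to any depth $\ell$. Their algorithm comes without complexity bounds.

We determine the complexity for every depth. For ordered data, the problem is complete for hyper-Ackermannian time $\mathbf F_{\omega^\omega}$. For depth $\ell$, it is $\mathbf F_{\Omega_{2\ell}}$-complete, where $\Omega_k$ is a tower of $k$ copies of $\omega$. If $\ell$ is part of the input, it is $\mathbf F_{\varepsilon_0}$-complete. It follows that membership in $\mathrm{Inc}(\mathbb N)$-invariant polynomial ideals is not multiply recursive.

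The upper bounds rest on small inductive invariants. The lower bounds rest on an exact, reversible simulation of the hydra game.

## 1 Introduction

In most extensions of vector addition systems, reachability is undecidable or extremely expensive. One way to make it easier is to require that every transition has an opposite transition. For plain vector addition systems, reachability then becomes the word problem for commutative semigroups, which Mayr and Meyer showed to be EXPSPACE-complete [19]. Ganardi, Majumdar, Pavlogiannis, Schütze and Zetzsche [5] proved that such *bidirected* systems remain decidable when a stack is added, and proposed to study the bidirected versions of other infinite-state models. We do this for ordered data.

**Petri nets with data.** In a net with *ordered data*, tokens carry elements of $\mathbb Q$, and a transition prescribes the relative order of the data it consumes and produces. With *nested ordered data of depth $\ell$*, tokens carry elements of $\mathbb Q^\ell$, and transitions can also see in which coordinate two data first differ. Already for $\ell=1$, reachability is undecidable [15] and coverability is $\mathbf F_{\omega^{\omega^\omega}}$-complete [9].

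**Bidirectedness.** A bidirected net with data is the same as a binomial ideal in infinitely many variables that is invariant under renaming of data. Invariant ideals have been studied in commutative algebra since Cohen [2], in particular for the monoid $\mathrm{Inc}(\mathbb N)$ of strictly increasing maps on $\mathbb N$ [10]. Ghosh and Lasota [6] extended Buchberger's algorithm to nested ordered data, and deduced that bidirected reachability is decidable for every $\ell$. Ghosh and Lopez [7] treated further data domains. These algorithms terminate by well-quasi-order arguments. We know of no published complexity bound for the problem beyond the EXPSPACE-hardness inherited from [19].

**Contributions.** We give matching upper and lower bounds, in terms of the fast-growing classes $\mathbf F_\alpha$ of [23].

**Theorem 1.** *Reachability in bidirected Petri nets with ordered data is $\mathbf F_{\omega^\omega}$-complete.*

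This is the first level of a hierarchy. Let $\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$. Likewise, let $\omega_0(d)=d$ and $\omega_{k+1}(d)=\omega^{\omega_k(d)}$.

**Theorem 2.** *For every $\ell\ge1$, reachability in bidirected Petri nets with nested ordered data of depth $\ell$ is $\mathbf F_{\Omega_{2\ell}}$-complete. If $\ell$ is part of the input, it is $\mathbf F_{\varepsilon_0}$-complete. For fixed $\ell,d,k\ge1$, the problem is in $\mathbf F_{\omega_{2\ell-1}(d)}$ for nets with $d$ places, and $\mathbf F_{\omega_{2\ell-1}(k)}$-hard for nets with $O(k+\ell)$ places.*

Consider now polynomials over $\mathbb Q$ in variables $x_{p,a}$, where $p$ ranges over a finite set and $a$ over the data. An ideal is given by finitely many generators up to renaming of data.

**Corollary 3.** *Over nested ordered data of depth $\ell$, ideal membership is $\mathbf F_{\Omega_{2\ell}}$-hard. It is $\mathbf F_{\Omega_{2\ell}}$-complete if all input polynomials are differences of monomials. Membership in $\mathrm{Inc}(\mathbb N)$-invariant ideals is $\mathbf F_{\omega^\omega}$-hard.*

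In Section 3, we reduce the upper bound to one question: how large can a configuration be if its reachability class is bounded? Such a class is an antichain, and the general bounds on antichains only suggest $\mathbf F_{\Omega_{2\ell+1}}$. In Section 4, we remove one $\omega$ from the tower. We ask only that every reachable configuration be *near* one of finitely many simple sets, and we refine these sets as long as possible. When this fails, bidirectedness yields a small inductive invariant.

Section 5 proves the lower bound. Known lower bounds at these levels use computations that may lose tokens. In a bidirected net, every loss can be reversed into a gain, so the computations must be exact. We show that a machine that can count exactly to $m$ can simulate a machine with a much wider storage, obtained from its own by a move of the hydra game [13]. We then nest these simulations.

**Related work.** Lazić and Totzke [17] proved that coverability in directed nets with equality data is Ackermann-hard. Identifying a datum by the number of tokens it carries is an idea that we take from their work. Kamiński and Lasota [12] showed that mutual reachability is decidable for equality data. Complexities up to $\mathbf F_{\varepsilon_0}$ are known for coverability in priority channel systems [8] and in nested counter systems [3, 1].

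Our upper bound is in the tradition of Rackoff's technique [21], its formulation with ideals [16], and Leroux's analysis of mutual reachability [18]. The split into pumping and integer reachability follows the pattern used for one-dimensional pushdown VASS in [14, 5]. Lemma 7 adapts known arguments on linear equations with data [11].

## 2 Preliminaries

**Data and markings.** Let $\mathbb D=\mathbb Q^\ell$, ordered lexicographically. A *block of level $i$*, for $0\le i\le\ell$, is the set of data with a given prefix of length $i$. Let $G$ be the group of order automorphisms of $\mathbb D$ that map blocks to blocks of the same level.

A *marking* is a finitely supported function $\mathbf x\colon\mathbb D\to\mathbb N^d$. It has $\mathbf x(a)(p)$ tokens with datum $a$ in place $p$, and $|\mathbf x|$ tokens in total. We write $\le$ for the pointwise order, and $\mathbf x\sqsubseteq\mathbf y$ if $\pi\mathbf x\le\mathbf y$ for some $\pi\in G$.

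Let $X_0=\mathbb N^d$, and let $X_{i+1}$ be the set of words over the nonzero elements of $X_i$, with the empty word as zero. Listing nonempty blocks from left to right identifies the $G$-orbits of markings with $X_\ell$. The relation $\sqsubseteq$ becomes the iterated subword order, which is a well-quasi-order by Higman's lemma.

**Nets.** A *net* has finitely many states and transitions $(p,\mathbf u,\mathbf v,q)$, where $p,q$ are states and $\mathbf u,\mathbf v$ are markings. Such a transition induces the steps
$$(p,\mathbf x+\pi\mathbf u)\to(q,\mathbf x+\pi\mathbf v)$$
for all markings $\mathbf x$ and all $\pi\in G$. The net is *bidirected* if $(q,\mathbf v,\mathbf u,p)$ is then a transition as well. In this case, reachability is an equivalence relation $\sim$, and the length of a shortest run defines a *distance*. We compare configurations only if they have the same state. The size $n$ of a net bounds $\ell$, $d$, the numbers of states and transitions, and all $|\mathbf u|$ and $|\mathbf v|$.

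The *reachability problem* asks whether $(s,\mathbf 0)\sim(t,\mathbf 0)$ for given states $s,t$. Appendix A reduces arbitrary source and target markings to this case, using more places.

**Fast-growing complexity classes.** We use the fundamental sequences
$$(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1),\qquad(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)},\qquad\varepsilon_0(x)=\Omega_{x+1},$$
where $\lambda$ denotes a limit ordinal. The *norm* of an ordinal is the largest coefficient in its hereditary Cantor normal form. The fast-growing functions, and the Hardy functions relative to $g$, are given by
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\lambda(x)}(x),$$
$$g^0(x)=x,\qquad g^{\alpha+1}(x)=g^\alpha(g(x)),\qquad g^\lambda(x)=g^{\lambda(x)}(x).$$
The class $\mathbf F_\alpha$ contains the problems decidable in time $F_\alpha(p(n))$, where $p$ is computable in time bounded by an iterate of some $F_\beta$ with $\beta<\alpha$. Hardness refers to reductions of the latter kind.

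We use three published facts, for strictly increasing primitive recursive $g$.

- **(F1)** Let $\alpha<\varepsilon_0$ have norm at most $x$. If $\alpha>\alpha_0>\dots>\alpha_{j-1}$ and each $\alpha_i$ has norm at most $g^i(x)$, then $g^j(x)\le g^\alpha(x)$ [22, Theorem 3.3].
- **(F2)** If $\beta<\alpha<\varepsilon_0$ and $\beta$ has norm at most $x$, then $g^\beta(x)\le g^\alpha(x)$ [22, Section 3.2].
- **(F3)** If $\omega\le\alpha\le\varepsilon_0$ and $p$ is primitive recursive, then every problem decidable in time $p(g^{\omega^\alpha}(p(n)))$ is in $\mathbf F_\alpha$ [23, Section 4].

## 3 Reduction to bounded classes

Fix a bidirected net $\mathcal N$. The $\sim$-class of $(s,\mathbf 0)$ is $G$-invariant. We call it *bounded* if the numbers of tokens in its configurations are bounded. In this section, we derive the upper bounds from the following proposition, which is proved in Section 4.

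**Proposition 4.** *There is a strictly increasing primitive recursive function $g$ with the following property. If the class of $(s,\mathbf 0)$ is bounded, then its configurations have at most $g^{\omega^\alpha}(g^3(n))$ tokens, where $\alpha=\omega_{2\ell-1}(d)$.*

**Pumps.** A *pump* of $s$ is a marking $\mathbf w$ with $(s,\mathbf 0)\sim(s,\mathbf w)$. Let $P(s)$ be the set of places in which some pump has a token. Pumps are closed under sums and under $G$, and $G$ is transitive on $\mathbb D$. Hence every marking with tokens only in $P(s)$ lies below a pump. Moreover, if $(q,\mathbf x)\sim(s,\mathbf 0)$, then $(q,\mathbf x+\mathbf w)\sim(s,\mathbf w)$. So $\mathbf w$ is a pump if and only if $(q,\mathbf x+\mathbf w)\sim(s,\mathbf 0)$.

For a set $P$ of places, let $\mathcal N_P$ be the net $\mathcal N$ with all tokens in $P$ ignored. The *effect* of a run of $\mathcal N_P$ is the total change that its steps would make to the places in $P$. This is a finitely supported function $\mathbb D\to\mathbb Z^d$.

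**Lemma 5.** *$P(s)$ is the least set $P$ for which the class of $(s,\mathbf 0)$ in $\mathcal N_P$ is bounded.*

*Proof.* Runs of $\mathcal N$ project to runs of $\mathcal N_P$, and pumps can be iterated. So boundedness implies $P(s)\subseteq P$.

Now let $P=P(s)$. Every run of $\mathcal N_P$ from $(s,\mathbf 0)$ lifts to a run of $\mathcal N$ from $(s,\mathbf w)$, for a large enough pump $\mathbf w$. Thus the class in $\mathcal N_P$ is the projection of the class in $\mathcal N$.

Suppose it is unbounded. By the well-quasi-order property and $G$-invariance, it contains $(q,\mathbf y_1)$ and $(q,\mathbf y_2)$ with $\mathbf y_1<\mathbf y_2$. Lift them to $(q,\mathbf x_1)$ and $(q,\mathbf x_2)$. After adding a pump to $\mathbf x_2$, we have $\mathbf x_1\le\mathbf x_2$. Then $\mathbf x_2-\mathbf x_1$ is a pump with a token outside $P$, a contradiction. ∎

**Lemma 6.** *We have $(s,\mathbf 0)\sim(t,\mathbf 0)$ if and only if $P(s)=P(t)$ and $\mathcal N_{P(s)}$ has a run from $(s,\mathbf 0)$ to $(t,\mathbf 0)$ with effect zero.*

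*Proof.* The conditions are clearly necessary. Conversely, the run gives a marking $\mathbf x$ on $P(s)$ with $(s,\mathbf x)\sim(t,\mathbf x)$. Choose pumps $\mathbf w\ge\mathbf x$ of $s$ and $\mathbf w'\ge\mathbf x$ of $t$. Then
$$(s,\mathbf 0)\sim(s,\mathbf w)\sim(t,\mathbf w)\sim(t,\mathbf w+\mathbf w')\sim(s,\mathbf w+\mathbf w')\sim(s,\mathbf w')\sim(t,\mathbf w')\sim(t,\mathbf 0).\qquad∎$$

**Effects of cycles.** To test for a run with effect zero, we use the following description of invariant lattices.

**Lemma 7.** *Let $\Gamma$ be a $G$-invariant set of finitely supported functions $\mathbb D\to\mathbb Z^d$, and let $\Lambda$ be the group it generates. Let $L_i\subseteq\mathbb Z^d$ be generated by the sums of members of $\Gamma$ over blocks of level $i$. A finitely supported function belongs to $\Lambda$ if and only if, for all $i$, its sum over each block of level $i$ belongs to $L_i$.*

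*Proof.* The condition is clearly necessary. Write $v@a$ for the function with value $v$ at $a$ and zero elsewhere. We show the following by downward induction on $i=\ell,\dots,1$.

$(*_i)$ If $v\in L_i$ and $a,b$ lie in the same block of level $i-1$, then $v@a-v@b\in\Lambda$.

The statements $(*_\ell),\dots,(*_{i+1})$, applied in this order, allow us to *collapse* functions. If $\mathbf y$ is supported on a block $A$ of level $i$ and satisfies the condition at all levels above $i$, then $\mathbf y\equiv(\sum\mathbf y)@a$ modulo $\Lambda$ for every $a\in A$.

To prove $(*_i)$, we may assume that $v=\sum\mathbf y$, where $\mathbf y$ is the restriction of some $\mathbf z\in\Gamma$ to a block of level $i$. There are $\pi,\pi'\in G$ that send this block to the level-$i$ blocks of $a$ and $b$, respectively, and agree on the rest of the support of $\mathbf z$: it suffices to move its sibling blocks far to the left and right. Then $\pi\mathbf y-\pi'\mathbf y=\pi\mathbf z-\pi'\mathbf z\in\Lambda$. Collapsing both terms gives $(*_i)$.

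Finally, collapse at level $0$. Every $\mathbf x$ that satisfies the condition is congruent to $(\sum\mathbf x)@a$. Applied to the members of $\Gamma$, this shows that $v@a\in\Lambda$ for all $v\in L_0$. Hence $\mathbf x\in\Lambda$. ∎

*Proof of the upper bounds in Theorem 2.* Let $B$ be the bound of Proposition 4. For each $P$, explore the classes of $(s,\mathbf 0)$ and $(t,\mathbf 0)$ in $\mathcal N_P$ modulo $G$, and abandon a class if a configuration with more than $B$ tokens appears. By Lemma 5, this determines $P(s)$ and $P(t)$. Reject unless they are equal and $(t,\mathbf 0)$ is reachable from $(s,\mathbf 0)$ in $\mathcal N_{P(s)}$.

Let $B'$ be the number of orbits in this class. Since $G$ fixes $(s,\mathbf 0)$, every configuration of the class is within distance $B'$ of it. Fix such a short run to each configuration, and let $\mathbf e$ be the effect of the run to $(t,\mathbf 0)$. The effects of all runs from $(s,\mathbf 0)$ to $(t,\mathbf 0)$ form the coset $\mathbf e+\Lambda$, where $\Lambda$ is the group of effects of cycles at $(s,\mathbf 0)$.

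By inserting the short runs and their reversals between consecutive steps of a cycle, we see that $\Lambda$ is generated by cycles of length at most $2B'+1$. We enumerate these modulo $G$ and test $\mathbf e\in\Lambda$ with Lemma 7. By Lemma 6, this decides reachability.

The running time is primitive recursive in $B$ and $n$. So (F3) gives the bound for fixed $\ell$ and $d$. By (F2), we may replace $\omega^\alpha$ in the definition of $B$ by $\omega^{\Omega_{2\ell}}$ or by $\varepsilon_0$, which gives the other two bounds. ∎

## 4 Fast-growing upper bound

We now prove Proposition 4.

### 4.1 Shapes

We describe downward closed sets by a nested form of the simple regular expressions known from lossy channel systems. A *shape of level $0$* is a vector $v\in(\mathbb N\cup\{\omega\})^d$. It denotes the set $[v]$ of vectors in $X_0$ below $v$.

A *shape of level $i+1$* is a finite product of *atoms* $\Pi^?$ and $D^*$, where $\Pi$ is a shape of level $i$ and $D$ is a finite set of such shapes. The atom $\Pi^?$ denotes the words with at most one letter, taken from $[\Pi]$. The atom $D^*$ denotes the words with all letters in $[D]=\bigcup_{\Pi\in D}[\Pi]$. Products denote concatenation. The *size* of a shape is its length, with numbers written in unary.

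We assign ordinal *weights* to all shapes, and *ranks* to those of positive level. All sums below are natural sums.

- If $v$ has $e$ entries $\omega$ and its other entries add up to $k$, then $w(v)=\omega^e\cdot(d+1)^k$.
- For a set of shapes, $w(D)=\sum_{\Pi\in D}w(\Pi)$.
- The atom $\Pi^?$ has rank $w(\Pi)$, and $D^*$ has rank $\omega^{w(D)}$.
- The rank of a product $\Pi$ is the sum of the ranks of its atoms, and $w(\Pi)=\omega^{\mathrm{rank}(\Pi)}$.

Let $\top_0=(\omega,\dots,\omega)$ and $\top_{i+1}=\{\top_i\}^*$. Then $[\top_\ell]=X_\ell$, and $\top_\ell$ has rank $\omega_{2\ell}(d)=\omega^\alpha$.

The next lemma says that an element of a shape either contains all small elements of that shape or lies in a lighter one.

**Lemma 8.** *Given a shape $\Pi$ and $K\ge1$, one can compute in primitive recursive time an element $\mathrm{gen}(\Pi)\in[\Pi]$ and a finite set $\mathrm{ref}(\Pi)$ of shapes of the same level such that:*

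1. *every $\mathbf y\in[\Pi]$ with $|\mathbf y|\le K$ satisfies $\mathbf y\sqsubseteq\mathrm{gen}(\Pi)$;*
2. *every $\mathbf x\in[\Pi]$ satisfies $\mathrm{gen}(\Pi)\sqsubseteq\mathbf x$ or $\mathbf x\in[\mathrm{ref}(\Pi)]$;*
3. *$w(\mathrm{ref}(\Pi))<w(\Pi)$.*

At positive levels, the third condition says that all members of $\mathrm{ref}(\Pi)$ have smaller rank than $\Pi$.

*Proof.* We use induction on the level. At level $0$, obtain $\mathrm{gen}(v)$ by replacing each $\omega$ with $K$. For each $p$ with $\mathrm{gen}(v)(p)>0$, put into $\mathrm{ref}(v)$ the vector $v$ with entry $p$ changed to $\mathrm{gen}(v)(p)-1$. The first two conditions are clear. Each of these at most $d$ vectors either has fewer entries $\omega$, or has a weight whose coefficient is smaller by the factor $d+1$. This gives the third.

At level $i+1$, let $\mathrm{gen}(\Theta^?)$ be the one-letter word $\mathrm{gen}(\Theta)$, and let
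$$\mathrm{gen}(\{\Theta_1,\dots,\Theta_k\}^*)=(\mathrm{gen}(\Theta_1)\cdots\mathrm{gen}(\Theta_k))^K.$$
For a product, concatenate these words. Zero letters are omitted. The first condition follows by induction.

Suppose $\mathbf x\in[\Pi]$ and $\mathrm{gen}(\Pi)\not\sqsubseteq\mathbf x$. Factor $\mathbf x$ along the atoms of $\Pi$. For some atom $A$, the corresponding factor $\mathbf y$ does not embed $\mathrm{gen}(A)$. We replace $A$ by a product of smaller rank that contains $\mathbf y$.

If $A=\Theta^?$, then $\mathbf y$ is empty or a letter in $[\mathrm{ref}(\Theta)]$. So we delete $A$, or replace it by $\Theta'^?$ for some $\Theta'\in\mathrm{ref}(\Theta)$.

If $A=D^*$, match the letters $\mathrm{gen}(\Theta_1),\mathrm{gen}(\Theta_2),\dots$ of $\mathrm{gen}(A)$ greedily in $\mathbf y$. The matching fails at some index $r\le K|D|$. Thus $\mathbf y=\mathbf y_1b_1\mathbf y_2\cdots b_{r-1}\mathbf y_r$, where the $b_h$ are letters and no letter of $\mathbf y_h$ embeds $\mathrm{gen}(\Theta_h)$. Put $D_h=(D\setminus\{\Theta_h\})\cup\mathrm{ref}(\Theta_h)$, so that $w(D_h)<w(D)$. Then $\mathbf y$ belongs to a product
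$$D_1^*\,\Xi_1^?\,D_2^*\cdots\Xi_{r-1}^?\,D_r^*\qquad\text{with all }\Xi_h\in D.$$
Each of its atoms has rank below $\omega^{w(D)}$, and hence so has the product.

Let $\mathrm{ref}(\Pi)$ consist of the finitely many shapes that these replacements can produce. ∎

Let $Z$ be a union of sets $\{q\}\times[\Pi]$, where the $\Pi$ have level $\ell$. We write $V_k(Z)$ for the downward closure of the set of configurations within distance $k$ of $Z$.

**Lemma 9.** *There is a primitive recursive $f\ge1$ with the following property. If $N\ge n$ and the shapes in $Z$ have size at most $N$, then every configuration outside $V_N(Z)$ lies above one outside $V_N(Z)$ with at most $f(N)$ tokens.*

*Proof.* A sequence of at most $N$ transitions, with chosen data, acts like a single transition $(p,\mathbf u,\mathbf v,q)$ with $|\mathbf u|,|\mathbf v|\le N^2$. We have $(q,\mathbf y)\in V_N(Z)$ if and only if $(p,\max(\mathbf y-\mathbf v,\mathbf 0)+\mathbf u)\in Z$ for some such sequence.

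View $\mathbf y$ as the structure $\mathbb D$ with its order, its block equivalences, and the predicates $\mathbf y(a)(p)\ge j$ for $j\le J=N^2+N+1$. The condition above is first-order: we quantify over the data of the sequence and over the boundaries between the factors of each product. Its quantifier rank $r$ is primitive recursive in $N$, and so is the number $M$ of first-order types of rank $r$.

By the usual Ehrenfeucht–Fraïssé argument, the type of an ordered sum is determined by the types of its summands. Suppose a block has more than $M$ nonempty immediate subblocks. Then two of its initial segments ending in such subblocks have the same type. Erasing the tokens between their ends does not change the type of $\mathbf y$. We repeat this as long as possible, and then cap all entries at $J$. The result lies below $\mathbf y$, has the same type, and has at most $M^\ell dJ$ tokens. ∎

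### 4.2 A small inductive invariant

Let $\mathcal C$ be the class of $(s,\mathbf 0)$, and assume that it is bounded. Put $K(N)=f(N)+(N+1)N$, and let $E(N)$ bound the number of pairs of a state and a shape of size at most $N$. Choose a strictly increasing primitive recursive $g$ such that, for all $N\ge n$, the value $g(N)$ bounds:

- the size of $\top_\ell$, and the numbers $N+N^2$ and $N+E(N)(2N+1)$;
- the norm of the rank of every shape of size at most $N$;
- the size of all members of $\mathrm{ref}(\Pi)$ for such a shape $\Pi$, computed with $K=K(N)$.

Since $\ell,d\le n$, one function $g$ works for all nets.

Let $N_j=g^{j+1}(n)$. Put $U_0=\{\top_\ell\}$ and $U_{j+1}=\bigcup_{\Pi\in U_j}\mathrm{ref}(\Pi)$, computed with $K=K(N_j)$. The shapes in $U_j$ have size at most $N_j$. If $U_j$ is nonempty, then there are $\Pi_1\in U_1,\dots,\Pi_j\in U_j$ with strictly decreasing ranks below $\omega^\alpha$. The rank of $\Pi_i$ has norm at most $g^{i-1}(N_2)$. So (F1) gives
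$$g(N_j)\le g^j(N_2)\le g^{\omega^\alpha}(g^3(n)).\tag{1}$$
In particular, $U_j$ is eventually empty. Consider the following statement.

$(I_j)$ Every configuration in $\mathcal C$ is within distance $N_j$ of a configuration whose marking is in $[U_j]$.

It holds for $j=0$ and fails when $U_j$ is empty. Fix $j$ such that $(I_j)$ holds and $(I_{j+1})$ fails, and write $N=N_j$. Then (1) applies. Moreover, some $c\in\mathcal C$ has no marking from $[U_{j+1}]$ within distance $g(N)$.

Let $Y_r$ be the set of pairs $(q,\Pi)$ with $\Pi\in U_j$ for which some $(q,\mathbf x)$ with $\mathbf x\in[\Pi]$ is within distance $r$ of $c$. We call $(q,\mathbf x)$ a *witness* for the pair. The sets $Y_r$ grow with $r$ and have at most $E(N)$ elements. Hence there is an $r$ with
$$N\le r\le g(N)\qquad\text{and}\qquad Y_r=Y_{r+2N+1}.$$
By the choice of $c$ and Lemma 8(2), every witness $(q,\mathbf x)$ for $(q,\Pi)\in Y_r$ satisfies $\mathrm{gen}(\Pi)\sqsubseteq\mathbf x$.

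Let $Z$ be the union of the sets $\{q\}\times[\Pi]$ over $(q,\Pi)\in Y_r$. Put $V=V_N(Z)$ and $V^+=V_{N+1}(Z)$. All three sets are $G$-invariant.

**Lemma 10.** *If $(q,\mathbf y)\in V^+$ and $|\mathbf y|\le f(N)$, then there is $(q,\mathbf y')$ within distance $r+N+1$ of $c$ with $\mathbf y\sqsubseteq\mathbf y'$.*

*Proof.* There are $(p,\Pi)\in Y_r$ and $\mathbf z\in[\Pi]$ such that a run of length at most $N+1$ from $(p,\mathbf z)$ ends above $(q,\mathbf y)$. Let $\mathbf u$ be the sum of the markings consumed by its steps. Replacing $\mathbf z$ with $\min(\mathbf z,\mathbf y+\mathbf u)$ preserves this situation, so we may assume $|\mathbf z|\le K(N)$.

Let $(p,\mathbf x)$ be a witness for $(p,\Pi)$. Then $\mathbf z\sqsubseteq\mathrm{gen}(\Pi)\sqsubseteq\mathbf x$ by Lemma 8(1). So a renamed copy of the run can be executed from $(p,\mathbf x)$. ∎

**Lemma 11.** *The set $V$ is closed under steps and contains $\mathcal C$.*

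*Proof.* We show $V^+=V$, which implies closure under steps. Otherwise, Lemma 9 gives $(q,\mathbf y)\in V^+\setminus V$ with $|\mathbf y|\le f(N)$. Take $(q,\mathbf y')$ from Lemma 10. It belongs to $\mathcal C$, so by $(I_j)$ it is within distance $N$ of some $(p,\mathbf x)$ with $\mathbf x\in[\Pi]$ and $\Pi\in U_j$.

This configuration is within distance $r+2N+1$ of $c$. Hence $(p,\Pi)\in Y_{r+2N+1}=Y_r$, and so $(p,\mathbf x)\in Z$. Since distance is symmetric, $(q,\mathbf y')\in V$. Thus $(q,\mathbf y)\in V$, a contradiction.

Finally, $(I_j)$ and $Y_N\subseteq Y_r$ give $c\in V$, and therefore $\mathcal C\subseteq V$. ∎

*Proof of Proposition 4.* Suppose that for some $(q,\Pi)\in Y_r$, the set $[\Pi]$ has an element with more than $N$ tokens. One of these tokens is then matched by an entry $\omega$ or lies under a star, so $[\Pi]$ is unbounded.

Let $(q,\mathbf x)\in\mathcal C$ be a witness for $(q,\Pi)$. By Lemma 8(1) with a large $K$, the marking $\mathbf x$ embeds into a strictly larger element of $[\Pi]$. So $\mathbf x+\mathbf e\in[\Pi]$ for a single token $\mathbf e$, and $(q,\mathbf x+\mathbf e)\in V$. Since $(q,\mathbf x+\mathbf e)\sim(s,\mathbf e)$, Lemma 11 gives $(s,\mathbf e)\in V$. By Lemma 10, $s$ has a nonzero pump. This contradicts the boundedness of $\mathcal C$.

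Hence all configurations in $Z$ have at most $N$ tokens. Those in $\mathcal C\subseteq V$ therefore have at most $N+N^2\le g(N)$ tokens, and (1) completes the proof. ∎

## 5 Matching lower bound

As in [19], the aim is to add a huge number to a counter exactly and reversibly. We work with machines whose storage is a tree, and translate them to nets at the end. A machine that can add $m$ can run a finite control of size polynomial in $m$ (Lemma 12). With such a control, it can simulate a machine with a wider storage (Lemma 13). Iterating these two steps evaluates the fast-growing hierarchy.

**Stores.** A *type* is a finite ordered tree, whose nodes are called *sorts*. We identify the ordinal with Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_k}$ with the tree whose root has the subtrees $\beta_1,\dots,\beta_k$. Thus $0$ is a leaf, and ordinals below $\Omega_h$ have height at most $h$.

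A *store* of type $T$ is a finite ordered tree whose nodes have sorts in $T$, such that the root and the child relation are respected. Nodes at even depth are *cells*, and nodes at odd depth are *fields*. A cell has exactly one field of each child sort, in the order of $T$. A field holds an arbitrary finite sequence of cells. Each field has $c$ counters and each cell has $c+5$, where $c\ge5$ is an absolute constant fixed later. In the *empty* store, the root is the only cell and all counters are zero.

A *pattern* is like a store, except that cells may lack fields, and each node has a set of *tested* counters instead of values. A *match* is an injective map from a pattern to a store that preserves the root, sorts, children and sibling order, and under which all tested counters are positive.

All patterns must be *sparse*: among the children of a field, any six cells of the same sort enclose a cell of an earlier sort. With $k$ child sorts, this allows fewer than $6^k$ children. So each type has finitely many patterns, and their number is elementary in its size.

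**Machines.** A *machine* is a finite graph with an entry and an exit state, whose edges carry *instructions*. An edge from $p$ to $q$ connects configurations $(p,z)$ and $(q,z')$ as follows, and can be traversed in both directions.

- A *test* requires a pattern to match $z$, and $z'=z$.
- An *increment* requires a pattern to match $z$, and increases a specified counter of one matched node by one. Traversed backwards, it is a decrement.
- A *creation* has a pattern with a distinguished non-root cell $\nu$ that has no cells below it. It inserts a *fresh* cell such that the pattern matches $z'$ with $\nu$ mapped to this cell. Fresh means that its fields contain no cells, and that its counters and those of its fields are $1$ if tested and $0$ otherwise.
- An *oracle call* adds a parameter $m$ to a counter of the root or of a field of the root.

A net can neither look for an unused datum nor check that a cell is fresh, so the machine must guarantee both. The *gap* of $\nu$ under a match is the stretch of its field between the images of its two adjacent siblings in the pattern. If a sibling is missing, the stretch extends to the end of the field. For a creation edge from $p$ to $q$, we call

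- $(p,z)$ *faulty* if the pattern without $\nu$ has a match in $z$ whose gap contains a cell;
- $(q,z')$ *faulty* if the pattern has a match in $z'$ that maps $\nu$ to a cell that is not fresh.

One counter of the root is called $\mathit{out}$. Let $z_o$ be the empty store with $\mathit{out}$ set to $o$. A machine *computes* $k$ if the following hold.

1. It uses no other counter of the root, and uses $\mathit{out}$ only in increments whose pattern is just the root, without tests.
2. For every $o$, the connected component of $(\text{entry},z_o)$ has no faulty configuration. Its configurations in the entry or exit state are exactly $(\text{entry},z_o)$ and $(\text{exit},z_{o+k})$.

If $o<k$, then from $(\text{exit},z_o)$ one reaches neither a fault, nor the entry, nor another configuration in the exit state. To see this, add $k$ to $\mathit{out}$ along the run. Consequently, an oracle call that adds $k$ can be *substituted* by a copy of a machine that computes $k$. The copy works in fields of its own, and its counter $\mathit{out}$ is replaced by the counter of the call.

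**Large controls.** The first step replaces a family of machines by a single one.

**Lemma 12.** *For every $c_1$, the following holds if $c$ is large enough. Given a type $T$ whose root has one field, and a program, one can construct in elementary time a machine $\mathcal U$ of type $T$ with this property. Suppose that on input $m$, the program decides in space $c_1\log m$ the edges of an oracle-free machine $\mathcal M$ of type $T$, whose states have $c_1\log m$ bits. Suppose that $\mathcal M$ does not use the counters of the root's field, and computes $k$. Then $\mathcal U$ with parameter $m$ computes $k$.*

*Proof.* Arrange the counters of the root's field in pairs $(y,\bar y)$. The machine $\mathcal U$ starts by adding $m$ to each $\bar y$ and ends by subtracting it. In between, it always updates $y$ and $\bar y$ in opposite directions. Subtracting $m$ from $\bar y$ and adding it back is then an exact zero test for $y$. A constant number of such $m$-bounded counters simulates space $c_1\log m$ [4]. They provide work counters and two registers $X,Y$ for states of $\mathcal M$.

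For each instruction $\iota$, let $\mathrm{Check}_\iota$ be a deterministic counter program that accepts if and only if $(X,\iota,Y)$ is an edge of $\mathcal M$. It reads $X$ and $Y$ only by moving tokens to companion work counters and back. All work counters are tested for zero on entering and on leaving it. Hence any run between its ends, including one that returns to the same end, leaves all counters unchanged. By Post's argument [20], backward steps do not help a deterministic program to reach a halting state: a backward step followed by a forward step cancels. So $\mathrm{Check}_\iota$ can be crossed exactly if the edge exists.

The machine $\mathcal U$ has a main state, in which $X$ holds the current state of $\mathcal M$, and $Y$ and the work counters are zero. For each of the finitely many instructions $\iota$ that $\mathcal M$ may use, it has the loop
$$\text{change }Y\text{ freely};\quad\mathrm{Check}_\iota;\quad\iota;\quad\mathrm{Check}_\iota;\quad\text{change }X\text{ freely};\quad\text{move }Y\text{ to }X.$$
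Zero tests enforce $Y=0$ at both ends of the loop, and $X=0$ before the move. Since $\iota$ is guarded on both sides, it can be attempted, in either direction, only as an edge of $\mathcal M$ at the current state. Finally, connect the entry and exit of $\mathcal U$ to the main state, with $X$ holding the entry and exit of $\mathcal M$, respectively. ∎

**Folding.** The second step undoes a move of the hydra game. The difficulty is that an instruction may inspect arbitrarily many of the copied sorts, whereas the new patterns must again be sparse.

**Lemma 13.** *Let $B$ be a non-root sort on the rightmost branch of a type $T$, whose last child $H$ is a leaf. Obtain $T'$ by deleting $H$ and replacing the subtree at $B$ with $j\ge1$ copies $B_1,\dots,B_j$. From an oracle-free machine of type $T'$ that computes $k$, one can construct an oracle-free machine of type $T$ that computes $k$.*

*If $B$ is a child of the root, the new machine does not use the counters of $B$. Otherwise, it uses only those counters of the root's fields that the old machine uses.*

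*Proof.* Let $A$ be the parent of $B$. Call nodes of the sorts $B_i$ *low*, and nodes of sort $H$ *handles*. Five counters of each handle are reserved: a *flag*, two *pointers*, and two counters that hold a *label* $i$ as the pair $(i,M-i)$. Here, $M$ is $2j$ plus twice the size of the largest pattern. Subtracting $(i,M-i)$ from a label succeeds only if that label is $i$.

*Encoding stores.* There are two cases.

- If $B$ is a cell sort, a cell of sort $B_i$ becomes a cell of sort $B$ whose additional field, its handle, has label $i$.
- If $B$ is a field sort, the fields $B_1,\dots,B_j$ of a cell become one field of sort $B$. For $i=1,\dots,j$, it lists a handle with label $2i-1$, the cells of $B_i$, and a handle with label $2i$. These are the two handles of $B_i$, and the first one stores the counters of $B_i$.

Patterns are translated in the same way, with conditions on the labels of their handles. Matches of a pattern correspond exactly to matches of its translation.

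*Instructions with labels.* We may use instructions that test or replace the labels of up to two handles. To implement one, put a token on the first pointer of an arbitrary handle and subtract the required label there, one token at a time. Do the same with the second pointer. Then execute the instruction with these two handles identified by their pointers, add the new labels, and remove the pointers. A newly created handle starts with its pointer and receives its label afterwards. Each pointer occurs at most once in the store, so all these steps act on the same two handles in both directions. The resulting path therefore behaves like a single edge.

*Simulating an edge.* Consider an edge from $p$ to $q$. For now, exclude the case where $B$ is a field sort and the edge creates a cell of sort $A$. Call a low node of the pattern *active* if the incremented node or $\nu$ lies in its subtree. We *keep* some low nodes and *drop* the others.

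- If $B$ is a cell sort, consider each maximal run of consecutive low siblings. Keep its first and last node, and the active node and its two neighbours if they belong to the run.
- If $B$ is a field sort, keep one low field in each cell of the pattern that has any. Choose the active one if it is among them.

Let $h_1,\dots,h_r$ be the handles of the translated pattern that do not lie below $\nu$, from left to right. The *acquisition* is a sequence of $r$ instructions. The $i$-th one does the following.

- It replaces the label of $h_i$ by $2j+i$, and sets its flag if its low node is kept.
- If $i>1$, it requires $h_{i-1}$ to have label $2j+i-1$.
- Its pattern consists of the paths from the root to $h_{i-1}$ and $h_i$, without tests. If $h_i$ is the last handle of a dropped node, it also contains the entire translation of that node.

The *central instruction* is the translated instruction without the dropped nodes. It tests the flags of the remaining $h_i$ instead of their labels. If $\nu$ is low, it is created with its label. We replace the edge by the acquisition, the central instruction, and the acquisition reversed.

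All these patterns are sparse. If $B$ is a cell sort, it is the last child of $A$, and at most five cells remain of each run. If $B$ is a field sort, a field of sort $B$ contains at most two handles and the cells of at most one low field.

*Correctness.* Start the acquisition in the encoding of $(p,z)$. The handles chosen so far have unique labels, so every backward step undoes the preceding forward step. Returning to $p$ thus restores the encoding of $z$. The same holds on the side of $q$.

Suppose that the central instruction has a match. The store has exactly as many flagged handles as the pattern, and the acquisition has verified their left-to-right order. So each is matched to the handle chosen for it. The acquisition has also verified the contents of the dropped nodes and their positions relative to the kept ones. Hence the match extends to a match of the original pattern. Conversely, every match of the original pattern arises in this way.

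The central instruction changes nothing that the acquisition tests. So crossing it, in either direction, performs a step of the old machine and ends in a completed acquisition on the other side. The neighbours of $\nu$ are kept, so its gap is unchanged. A fault of the central instruction would therefore be a fault of the old machine.

*Creating a cell of sort $A$.* In the remaining case, the new cell needs $2j$ handles. We use the same acquisition. The central instruction creates the cell without handles, and *marks* it with a token in a counter of its field $B$. Before the reversed acquisition, we insert four phases.

1. Create the $2j$ handles in the marked field, each to the right of the one with the preceding label.
2. Add the initial tokens of the low fields of $\nu$ to their handles.
3. Execute the pattern of the central instruction as a test.
4. Remove the mark.

Forwards, these phases are deterministic and cause no fault. Backwards, an arbitrary cell of sort $A$ is marked. Phases 3 and 2 then verify that the original pattern matches with $\nu$ at this cell. Since the old machine has no fault, the cell encodes a fresh one. So deleting its handles, and then the cell itself, causes no fault.

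Finally, if $A$ is the root, we put phase 1 before the entry and its reverse after the exit. No mark is needed there. The statement about unused counters holds by construction. ∎

The construction treats each edge separately. It replaces the edge by a path whose length is polynomial in $j$ and in the size of the largest pattern.

**Corollary 14.** *Let $\lambda$ be a limit ordinal of height $h$, and let $x\in\mathbb N$. At most $h$ applications of Lemma 13, none at a child of the root, turn a machine of type $\omega^{\lambda(x)+1}$ into one of type $\omega^\lambda$.*

*Proof.* We show by induction on the height that a subtree $\lambda(x)+1$ on the rightmost branch can be folded into $\lambda$. Write $\lambda=\gamma+\omega^\beta$. Regard the final leaf of $\lambda(x)+1$ as another copy of its left sibling, whose descendants are never used.

If $\beta=\beta'+1$, the subtree is now $\gamma+\omega^{\beta'}\cdot(x+2)$, which folds into $\lambda$. If $\beta$ is a limit, it is $\gamma+\omega^{\beta(x)}\cdot2$. We fold this into $\gamma+\omega^{\beta(x)+1}$ and apply the induction hypothesis to $\beta$. ∎

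**Amplifiers.** Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(x+1)=2^{\mathrm{tow}(x)}$. Let $\xi(m)$ be the largest $x$ with $\mathrm{tow}(x)\le m$.

**Proposition 15.** *Given $\ell$ and $\alpha<\Omega_{2\ell}$, one can construct in elementary time a machine $\mathcal A_\alpha$ of type $\omega^{1+\alpha}$ with the following property, for some $x_0(\ell)=O(\ell)$. If $x=\xi(m)\ge x_0(\ell)$ and $\alpha$ has norm at most $x+1$, then $\mathcal A_\alpha$ with parameter $m$ computes some $m'$ with $\xi(m')\ge F_\alpha(x)$.*

*Proof.* We obtain $\mathcal A_\alpha$ from Lemma 12, applied to a program that describes the following machine $\mathcal M(\alpha,m)$. Its correctness is shown by transfinite induction on $\alpha$.

*Case $\alpha=0$.* Take a root with $m$ leaf fields, where field $i$ has counters $a_i$ and $b_i$. An edge from state $e_0$ to state $f_0$ increments $\mathit{out}$. For $i=1,\dots,m$, add the edges
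$$e_i\xrightarrow{a_i+1}e_{i-1},\qquad f_{i-1}\xrightarrow{a_i-1}g_i\xrightarrow{b_i+1}e_{i-1},\qquad f_{i-1}\xrightarrow{b_i-1}f_i.$$
Thus level $i$ calls level $i-1$ twice. The component of $(e_m,z_o)$ is a simple path that ends in $(f_m,z_{o+2^m})$. One folding gives a machine of type $\omega^1$, and $\xi(2^m)\ge x+1$.

*Case $\alpha=\beta+1$.* Take $x+1$ copies of $\mathcal A_\beta$, each with its own field of the root. Replace the oracle calls of the first copy by paths of $m$ increments. Then, successively, substitute the machine built from the first $i$ copies for the oracle calls of copy $i+1$. By induction and monotonicity of $F_\beta$, the result computes some $m'$ with $\xi(m')\ge F_\beta^{x+1}(x)=F_\alpha(x)$. It has type $\omega^{1+\beta}\cdot(x+1)$, and we fold it into $\omega^{1+\alpha}$.

*Case $\alpha$ a limit.* The ordinal $\alpha(x)$ has norm at most $x+1$. Take $\mathcal A_{\alpha(x)}$ and replace its oracle calls by paths of $m$ increments. By induction, it computes some $m'$ with $\xi(m')\ge F_{\alpha(x)}(x)=F_\alpha(x)$. Fold it with $j=1$ into the type $\omega^{1+\alpha(x)+1}$. The ordinal $1+\alpha(x)$ equals $\alpha(x)$, or $\alpha(x+1)$ if $\alpha=\omega$. So Corollary 14 yields a machine of type $\omega^\alpha=\omega^{1+\alpha}$.

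In every case, the first folding frees the counters of the root's field, and the later ones leave them unused, as Lemma 12 requires.

*The program.* We use one program with inputs $\alpha$ and $m$. To write down $\mathcal A_\beta$ or $\mathcal A_{\alpha(x)}$, it applies the construction of Lemma 12 to its own text. This is possible by Kleene's recursion theorem, and involves no recursive call.

It remains to bound its space. An ordinal of height at most $2\ell$ and norm at most $x+1$ has size at most $\exp^{O(\ell)}(x)$, a tower of $O(\ell)$ exponentials in $x$. The machine $\mathcal M(\alpha,m)$ is obtained from such an ordinal by $O(\ell)$ elementary constructions. Its only further dependence on $m$ is through paths of $m$ increments and through the indices and labels in the case $\alpha=0$. These are handled with a fixed number of counters of $O(\log m)$ bits.

So states are represented, and edges are decided, in space $c_0\log m+\exp^{O(\ell)}(x)$, where $c_0$ does not depend on $c$. Choose $c_1=c_0+1$, and then $c$ by Lemma 12. Finally, choose $x_0(\ell)$ such that the second summand is at most $\mathrm{tow}(x-1)\le\log m$ for all $x\ge x_0(\ell)$. ∎

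**Simulating a counter program.** Let $\gamma$ be one of $\omega_{2\ell-1}(k)$, $\Omega_{2\ell}$ and $\varepsilon_0$. The following problem is $\mathbf F_\gamma$-hard [23, Section 2.3]. We are given a number $y$ and a deterministic three-counter program whose counters stay below $F_\gamma(y)$. We ask whether it accepts, with all counters zero.

In the first case, let $\alpha=\gamma$. Otherwise, let $\alpha=\gamma(y)$, and for $\gamma=\varepsilon_0$ also put $\ell=y+1$. Then $\alpha<\Omega_{2\ell}$ and $F_\alpha(y)=F_\gamma(y)$. Let $x$ be the maximum of $y$, $x_0(\ell)$ and the norm of $\alpha$, and put $m=\mathrm{tow}(x)$. After replacing its oracle calls by paths of $m$ increments, $\mathcal A_\alpha$ computes some $m'\ge F_\gamma(y)$.

We simulate the program on three pairs of counters of the root, with zero tests as in Lemma 12, and substitute this machine for the oracle calls that add $m'$. No faulty configuration is reachable from the entry with the empty store. By Post's argument, the exit with the empty store is reachable if and only if the program accepts.

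**From machines to nets.** The type $\omega^{1+\alpha}$ has height at most $2\ell+1$. Represent each cell at depth $2i$, together with its fields, by a block of level $i$ inside the block of its parent. The cells of one field occupy distinct blocks, in their order. The net has a place for each pair of a sort and a counter, and a *presence* place for each non-root cell sort. Each non-root cell has one presence token, and each counter has as many tokens as its value. These tokens may carry any datum in the block of their node. The empty store is represented by the empty marking.

A match of a pattern amounts to a choice of presence tokens and tokens of tested counters, subject to conditions on their order and blocks. For each edge, we add the finitely many transitions that cover all orbits of such choices, together with their reverses. A creation produces the presence token and the initial tokens of $\nu$ in an arbitrary block between its neighbours.

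Since no configuration is faulty, this block differs from those of all other cells in the field, and a deletion leaves no tokens behind. Hence every step of the net from a representation of a reachable configuration is a step of the machine. Conversely, by density, every step of the machine can be performed from every representation. So the net reaches $(\text{exit},\mathbf 0)$ from $(\text{entry},\mathbf 0)$ if and only if the program accepts.

The reduction is primitive recursive. For $\alpha=\omega_{2\ell-1}(k)$, the type has $O(k+\ell)$ sorts, so the net has $O(k+\ell)$ places. This completes the proof of Theorem 2, and Theorem 1 is the case $\ell=1$. ∎

## 6 Conclusion

Bidirected reachability over nested ordered data of depth $\ell$ is $\mathbf F_{\Omega_{2\ell}}$-complete. For ordered data, it is thus strictly easier than coverability in directed nets, yet not multiply recursive.

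Two questions remain open. Our upper bound covers only ideals generated by differences of monomials, and we do not know whether it extends to arbitrary invariant ideals. We also do not know whether the complexity increases when ordered data are combined with the stack of [5].

## A Additional material for Sections 1 and 2

**Arbitrary source and target.** Suppose we ask whether $(p,\mathbf x)\sim(q,\mathbf y)$. Let $A$ be the union of the supports of $\mathbf x$ and $\mathbf y$. The subgroup of $G$ that fixes $A$ pointwise splits $\mathbb D$ into finitely many regions, on which it acts independently. Each region is a point of $A$, or has the form $\{u\}\times I\times\mathbb Q^{i-1}$ for a prefix $u$ and an open interval $I$. In either case, it is a copy of $\mathbb Q^i$ for some $0\le i\le\ell$.

Give each region its own copy of the places. A token there encodes its datum in the first $i$ coordinates, and the other coordinates are ignored. As transitions, take all pairs of markings that decode to an instance of an old transition. These pairs form finitely many $G$-orbits, and the new net simulates the old one step by step.

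All coordinates of the tokens of $\mathbf x$ and $\mathbf y$ are now ignored. Add a new state $s$ with transitions to $p$ that produce any encoding of $\mathbf x$, and likewise a state $t$ for $q$ and $\mathbf y$, together with the reverse transitions. A detour through $s$ or $t$ does not change the decoded configuration. Hence $(s,\mathbf 0)\sim(t,\mathbf 0)$ if and only if $(p,\mathbf x)\sim(q,\mathbf y)$. The reduction is elementary and preserves $\ell$.

**Proof of Corollary 3.** Identify markings with monomials. By [19, Lemmas 1 and 2], a difference of two monomials lies in the ideal generated by a set of such differences if and only if the two monomials are connected by the corresponding rewriting steps. This remains true with infinitely many variables, since each identity involves only finitely many. So membership for differences of monomials is reachability between arbitrary markings in a bidirected net with one state, which gives the upper bound.

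For the lower bound, represent the current state by one token in a place of its own, and add transitions that change its datum freely. Then $(s,\mathbf 0)\sim(t,\mathbf 0)$ if and only if $x_{s,a}-x_{t,a}$ lies in the ideal, for any fixed datum $a$.

For $\mathrm{Inc}(\mathbb N)$, take $\ell=1$ and write each generator on an initial segment of $\mathbb N$. Its images under $\mathrm{Inc}(\mathbb N)$ are then all its instances with data in $\mathbb N$. Every run uses finitely many data, so it can be moved into $\mathbb N$ by an order-preserving map. Hence the same equivalence holds, with $a=0$. ∎
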